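\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cH}{\mathscr H}
\newcommand{\cM}{\mathscr M}
\newcommand{\cR}{\mathscr R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Statistics of ordered prime factors:\\ mean values without commutativity}
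\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a Hilbert space contraction to each prime power and compose these operators in the order of the prime factors of an integer. With no commutativity or regularity assumption, we show that the mean value of the resulting function is governed by a spectral measure, whose atoms are given by ordered Euler products. The theorems of Halász, Wirsing, Ruzsa and Erd\H os--Wintner thereby extend to matrices, operators and non-abelian groups. We also prove sharp non-commutative forms of Halász's effective mean value bound and of his concentration inequality.
\end{abstract}
\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous montrons que la valeur moyenne d'un produit de contractions hilbertiennes, composées dans l'ordre des facteurs premiers d'un entier, est régie par une mesure spectrale. Les théorèmes de Halász, Wirsing, Ruzsa et Erd\H os--Wintner s'étendent ainsi au cadre non commutatif. Il en va de même de la majoration effective et de l'inégalité de concentration de Halász.
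\end{abstract}

\section{Introduction and statement of results}

Given an integer $n\geq1$, let $q_1(n)<\dots<q_{\omega(n)}(n)$ be its distinct prime factors. Write $P^-(n)$ and $P^+(n)$ for the first and the last, with $P^-(1)=\infty$, $P^+(1)=1$, and call $n$ \emph{$y$-friable} when $P^+(n)\leq y$. The letters $p$, $q$ are reserved for primes. A function $f$ from the positive integers to a monoid will be called \emph{ordered multiplicative} if $f(1)=1$ and
\begin{equation}\label{def}
f(rm)=f(r)f(m)\qquad\big(P^-(r)>P^+(m)\big).
\end{equation}
Its values at prime powers may be prescribed freely.

Such functions encode statistics that depend on the ranks of the prime factors. Consider the middle prime factor $p_m(n):=q_{\lceil\omega(n)/2\rceil}(n)$. For any complex function $h$ on the primes, the choice
\begin{equation}\label{median}
f_z(p^k):=\begin{pmatrix}1/z&0\\ h(p)&z\end{pmatrix}
\quad\text{gives}\quad
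f_z(n)_{2,1}=\sum_{j\leq\omega(n)}h(q_j(n))z^{\omega(n)+1-2j},
\end{equation}
so that $h(p_m(n))$ is the constant term of $(1+1/z)f_z(n)_{2,1}$. Following work of McNew, Pollack and Singha Roy \cite{MPS}, Rotgé and Tenenbaum \cite{RT} recently proved that
\[
\sum_{1<n\leq x}\log p_m(n)=Ax(\log x)^{1/\varphi}\big\{1+O\big((\log x)^{-1/250}\big)\big\},
\]
where $A>0$ and $\varphi$ is the golden ratio. This may be read as a mean value theorem for one very regular family of non-commuting matrices.

Our aim is a general theory, for arbitrary values at the primes. The usual tools of the commutative case, namely the convolution identity for $f\log$, group characters and simultaneous diagonalisation, are then unavailable. We shall see that the main classical theorems nevertheless survive. We know of no earlier treatment of this question.

For a complex Banach space $\cB$, let $\cM(\cB)$ be the class of ordered multiplicative functions whose values are linear operators on $\cB$ of norm $\leq1$. Put
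\[
V_y:=\prod_{p\leq y}\Big(1-\frac1p\Big),\qquad
\Pi_y(t):=V_y\sum_{P^+(n)\leq y}\frac{f(n)}{n^{1+it}}
=\prod_{p\leq y}\Big(1-\frac1p\Big)\sum_{k\geq0}\frac{f(p^k)}{p^{k(1+it)}},
\]
larger primes being written on the left. Let $\cC$ be the space of functions $\psi:\R\to\CC$ that have finitely many discontinuities, vanish near $-\infty$, and satisfy $\psi(u)\ll\e^{-u}$. A unit vector $\xi$ being fixed, define
\[
M(u;\psi):=\sum_{n\geq1}\frac{f(n)\xi}{n}\psi(u-\log n),\qquad
\widehat\psi(t):=\int_\R\psi(u)\e^{-itu}\dd u .
\]
For $\psi_0(u):=\e^{-u}\one_{u\geq0}$ we have $M(\log x;\psi_0)=x^{-1}\sum_{n\leq x}f(n)\xi$ and $\widehat\psi_0(t)=1/(1+it)$.

\begin{theorem}\label{main}
Let $\cH$ be a Hilbert space, $f\in\cM(\cH)$, and $\xi\in\cH$ a unit vector. There is a positive measure $\mu$ on $\R$, of mass at most $1$, with the following properties.

{\rm(i)} For every $\psi\in\cC$ and every finite set $T\subset\R$,
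\begin{equation}\label{spectral}
\limsup_{x\to\infty}\Big\|M(\log x;\psi)-\sum_{t\in T}\widehat\psi(t)x^{it}\Pi_x(t)\xi\Big\|^2
=\int_{\R\smallsetminus T}|\widehat\psi|^2\dd\mu,
\end{equation}
and the upper limit is a limit outside a set of $x$ of logarithmic density zero.

{\rm(ii)} For every real $t$, we have $\mu(\{t\})=\lim_{x\to\infty}\|\Pi_x(t)\xi\|^2$.

{\rm(iii)} If $\dim\cH=d<\infty$, the support of $\mu$ has at most $d$ points.
\end{theorem}

Every probability measure occurs: let $f(n)$ be multiplication by $t\mapsto n^{it}$ on $L^2(\mu)$. We give four consequences. The first is, for $d=1$, the mean value theorem of Halász \cite{Ha68}.

\begin{corollary}\label{halasz}
Let $f\in\cM(\CC^d)$, the norm being Euclidean. The set $T_f$ of real $t$ such that $\Pi_x(t)\not\to0$ has at most $d$ elements, and
\[
\frac1x\sum_{n\leq x}f(n)=\sum_{t\in T_f}\frac{x^{it}}{1+it}\,\Pi_x(t)+o(1)\qquad(x\to\infty).
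\]
Moreover, $f$ has mean value zero if and only if $T_f$ is empty.
\end{corollary}

The second contains Wirsing's theorem \cite{Wi} that multiplicative functions with values $\pm1$ have a mean value. For commuting measure preserving transformations, related results are due to Bergelson and Richter \cite{BR} and to Charamaras \cite{Ch}.

\begin{corollary}\label{wirsing}
Let $\cH$ be a Hilbert space and $f\in\cM(\cH)$. If $f(p)$ takes finitely many values, then $x^{-1}\sum_{n\leq x}f(n)-\Pi_x(0)$ tends strongly to $0$, and both terms converge in the weak operator topology.
\end{corollary}

Ruzsa \cite{Ru} proved that the level sets of a multiplicative function with values in an abelian group have natural densities. The group may in fact be arbitrary.

\begin{corollary}\label{ruzsa}
Let $g$ be ordered multiplicative, with values in any group $G$.

{\rm(i)} If $G$ acts on a set $X$ and $a_0,a\in X$, then $\{n:g(n)a_0=a\}$ has a natural density. In particular, $\{n:g(n)=a\}$ has a natural density $\delta(a)$ for each $a\in G$.

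{\rm(ii)} If $\sum_{g(p)\notin K}1/p<\infty$ for some finite subgroup $K$, then $\sum_a\delta(a)=1$. Otherwise $\delta=0$.

{\rm(iii)} If $\sum_{g(p)=b}1/p=\infty$, then $\delta(ba)=\delta(a)$ for all $a\in G$.
\end{corollary}

For example, whatever the set $E$ of primes, the integers $n$ for which $q_j(n)\in E$ holds for an even number of odd ranks $j$ have a natural density.

Let $Z_p$ be independent random variables with $\PP(Z_p=k)=(1-1/p)p^{-k}$ $(k\geq0)$, and put $N_y:=\prod_{p\leq y}p^{Z_p}$. For $G=\R$, the next statement becomes the theorem of Erd\H os and Wintner \cite{EW} on applying Kolmogorov's three series criterion.

\begin{corollary}\label{ew}
Let $G$ be a second countable, locally compact group without non-trivial compact subgroups. An ordered multiplicative function $g$ with values in $G$ has a limiting distribution if and only if $g(N_y)$ converges in probability as $y\to\infty$. The two limit laws then coincide.
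\end{corollary}

We complete these results with two bounds that are uniform in the function.

\begin{theorem}\label{effective}
Let $\kappa\geq1$ and $x\geq3$. Let $f$ be ordered multiplicative, with values in the operators on Euclidean $\CC^d$ and $\|f(p^k)\|\leq\kappa$. For a unit vector $\xi$, put
\[
D(s):=\sum_{n\geq1}\frac{f(n)\xi}{n^s},\qquad
H:=\sup_{\Re s=1+1/\log x}\frac{\|D(s)\|}{|s|},\qquad
\Delta:=\min\Big(1,\frac{\sqrt d\,H}{(\log x)^\kappa}\Big).
\]
Then
\begin{equation}\label{eff}
\Big\|\sum_{n\leq x}f(n)\xi\Big\|\ll_\kappa x(\log x)^{\kappa-1}\Delta\log(\e/\Delta).
\end{equation}
\end{theorem}

This has the same shape as the sharp scalar inequality, for which see Granville, Harper and Soundararajan \cite[cor.~1.2]{GHS}. It covers the matrices \eqref{median} with $h(p)=\min(1,\log p/\log x)$, although we do not seek here to refine the estimate of \cite{RT}. The factor $\sqrt d$ is optimal. Indeed, for $f(n)=\operatorname{diag}(n^{ij/d})_{j\leq d}$ and $\xi=(1,\dots,1)/\sqrt d$, we have $H\leq\{1+o(1)\}(\log x)/\sqrt d$ as $x\to\infty$, while the left side of \eqref{eff} is at least $\{1+o(1)\}x/\sqrt2$.

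\begin{theorem}\label{conc}
Let $g$ be ordered multiplicative, with values in a torsion-free group $G$. We have, with an absolute implied constant,
\begin{equation}\label{concbound}
\sup_{a\in G}\ \sum_{\substack{n\leq x\\ g(n)=a}}1\ll x\Big(1+\sum_{\substack{p\leq x\\ g(p)\neq1}}\frac1p\Big)^{-1/2}\qquad(x\geq1).
\end{equation}
\end{theorem}

For $G=\R$ this is Halász's concentration inequality \cite{Ha75}, and $g=\omega$ shows it to be optimal.

Section \ref{s2} carries over to Banach spaces the comparison with friable sums devised by Daboussi \cite{Da} for the prime number theorem; see \cite{DI} for elementary proofs of the scalar Halász theorem. The new point is to let the weight $\psi$ vary. The upper limit of $\|M(u;\psi)\|^2$ is then a translation invariant quadratic form, and commutativity of the translations of $\R$ replaces that of the operators. We use the theorems of Mertens, Dickman and Brun--Titchmarsh, the prime number theorem with remainder, and the upper bound sieve; see \cite{Te}.

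\section{Reduction to friable integers}\label{s2}

Let $\cR(z,y)$ be the set of integers, $1$ included, whose prime factors all lie in $]z,y]$. Let $\varrho$ be Dickman's function, extended by $0$ to negative arguments. Recall that $\varrho=1$ on $[0,1]$, that $\int_\R\varrho=\e^\gamma$, and that $V_y\log y\to\e^{-\gamma}$. For fixed $z\geq1$, $v>0$, $w>0$, Dickman's theorem and Möbius inversion over the primes $\leq z$ yield
\begin{equation}\label{dickman}
|\cR(z,y)\cap[1,vy^w]|\sim V_z\varrho(w)vy^w\qquad(y\to\infty).
\end{equation}

\begin{lemma}\label{riemann}
Let $\psi\in\cC$, $z\geq1$ and $w\neq0$ be fixed. Then $\sum_n|\psi(u-\log n)|/n\ll1$ for $u\in\R$, and
\[
\lim_{u\to\infty}\sum_{P^-(r)>z}\frac{\psi(u-\log r)}r=V_z\int_\R\psi,\qquad
\lim_{y\to\infty}\sum_{r\in\cR(z,y)}\frac{\psi(w\log y-\log r)}r=V_z\varrho(w)\int_\R\psi .
\]
\end{lemma}

\begin{proof}
We have $\psi(\log x-\log r)/r=\Psi(r/x)/x$, where $\Psi(v):=\psi(-\log v)/v$. This function is bounded, has bounded support, and is Riemann integrable with integral $\int\psi$. It therefore suffices to treat indicator functions of intervals. For these, the first limit is clear, and the second is \eqref{dickman} if $w>0$ and trivial if $w<0$.
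\end{proof}

Let $M_y(u;\psi)$ be the subsum of $M(u;\psi)$ over $y$-friable $n$, and put
\[
L_y(\psi):=V_y\int_\R\|M_y(u;\psi)\|\dd u\qquad(y\geq1).
\]
By \eqref{def}, for $1\leq z\leq y\leq\infty$,
\begin{equation}\label{conv}
M_y(u;\psi)=\sum_{r\in\cR(z,y)}\frac{f(r)}r\,M_z(u-\log r;\psi).
\end{equation}
Since $\sum_{r\in\cR(z,y)}1/r=V_z/V_y$, the seminorms $L_y$ are non-increasing in $y$. They tend to a seminorm $L$, and $L(\psi)\leq L_1(\psi)=\|\psi\|_1$.

\begin{proposition}\label{banach}
Let $\cB$ be a Banach space, $f\in\cM(\cB)$ and $\psi\in\cC$. Then
\begin{equation}\label{limL}
\limsup_{u\to\infty}\|M(u;\psi)\|=L(\psi),\qquad
\lim_{U\to\infty}\frac1U\int_0^U\big|\,\|M(u;\psi)\|-L(\psi)\big|\dd u=0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $z$, and let $\chi_K(u)$ be the norm of the subsum of $M_z(u;\psi)$ over $n\leq K$. Then $\chi_K\in\cC$, and $V_z\int\chi_K\to L_z(\psi)$ as $K\to\infty$. By \eqref{conv} and the first assertion of Lemma \ref{riemann}, we have, uniformly in $u$ and $z\leq y\leq\infty$,
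\[
\|M_y(u;\psi)\|\leq\sum_{r\in\cR(z,y)}\frac{\chi_K(u-\log r)}r+O\Big(\sum_{n>K,\ P^+(n)\leq z}\frac1n\Big).
\]
Apply Lemma \ref{riemann} to $\chi_K$, then let $K$ and $z$ tend to infinity in turn. Writing $L=L(\psi)$ and $h_y(w):=\|M_y(w\log y;\psi)\|$, we obtain
\begin{equation}\label{upper}
\limsup_{u\to\infty}\|M(u;\psi)\|\leq L,\qquad \limsup_{y\to\infty}h_y(w)\leq L\varrho(w)\quad(w\neq0).
\end{equation}
Now $h_y(w)\leq h_y^*(w):=\sum_{P^+(n)\leq y}|\psi(w\log y-\log n)|/n$. By Lemma \ref{riemann}, $h_y^*\to\|\psi\|_1\varrho$ almost everywhere, and $\int h_y^*=\|\psi\|_1/(V_y\log y)$ tends to the integral of this limit. The generalised dominated convergence theorem and \eqref{upper} thus give $\int(h_y-L\varrho)^+\to0$. On the other hand,
\[
\int_\R(h_y-L\varrho)=\frac{L_y(\psi)}{V_y\log y}-\e^\gamma L\to0 .
\]
Hence $\int|h_y-L\varrho|\to0$. As $M_y(u;\psi)=M(u;\psi)$ for $u\leq\log y-O(1)$, restricting the integral to $0<w<1$ gives the second formula in \eqref{limL}. Together with \eqref{upper}, it implies the first.
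\end{proof}

\section{Ordered Euler products}

From now on $f\in\cM(\cH)$, where $\cH$ is a Hilbert space. Put $v_y:=\Pi_y(0)\xi$. For $z\leq y$, the vector $v_y$ is the mean of the vectors $f(r)v_z$ $(r\in\cR(z,y))$ for the probability weights $V_y/(V_zr)$. Computing the variance, we get
\begin{equation}\label{variance}
\frac{V_y}{V_z}\sum_{r\in\cR(z,y)}\frac{\|f(r)v_z-v_y\|^2}r\leq\|v_z\|^2-\|v_y\|^2 .
\end{equation}
Thus $\|v_y\|$ decreases to a limit $\ell$. The quantity $\varepsilon_z:=(\|v_z\|^2-\ell^2)^{1/2}$ tends to $0$, and
\begin{equation}\label{first}
\frac{V_y}{V_z}\sum_{r\in\cR(z,y)}\frac{\|f(r)v_z-v_y\|}r\leq\varepsilon_z .
\end{equation}
Note also that
\begin{equation}\label{rec}
v_p=v_{p-1}+\frac{f(p)-1}p\,v_{p-1}+O\Big(\frac1{p^2}\Big).
\end{equation}
In particular $v_y-v_x\to0$ as $x\to\infty$ with $y\asymp x$.

We first pass from the harmonic mean \eqref{first} to a natural mean. Only the largest prime factor can be extracted from an ordered product, but this suffices.

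\begin{lemma}\label{theta}
The quantity
\[
\vartheta_z:=\limsup_{x\to\infty}\frac1{xV_z}\sum_{r\leq x,\ P^-(r)>z}\|f(r)v_z-v_x\|
\]
tends to $0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Fix $z$ and $0<\eta<1$, and put $y:=x^\eta$. Each term is at most $2$. By \eqref{dickman}, the $y$-friable $r$ contribute at most $\{2\varrho(1/\eta)+o(1)\}xV_z$. Those divisible by the square of a prime exceeding $y$ contribute $o(x)$. The others can be written $r=pr'$ with $y<p\leq x$ and $P^+(r')<p$, and then
\[
\|f(r)v_z-v_x\|\leq\|f(r')v_z-v_x\|+\|v_x-v_y\|+\|f(p)v_y-v_x\| .
\]
For given $r'$ there are $\ll x/(r'\eta\log x)$ choices of $p$. By \eqref{first}, the first term on the right therefore contributes $\ll xV_z\varepsilon_z/\eta$. For given $p$ there are at most $x/p$ choices of $r'$, so the last two terms contribute at most
\[
x\sum_{m\in\cR(y,x)}\frac{\|f(m)v_y-v_x\|}m\leq\frac{x\varepsilon_yV_y}{V_x}=o(x).
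\]
Hence $\vartheta_z\ll\varrho(1/\eta)+\varepsilon_z/\eta$. Let $z\to\infty$, then $\eta\to0$.
\end{proof}

\begin{proposition}\label{atom}
For $t\in\R$ and $R\geq1$, put $k_{t,R}(u):=\e^{itu}\one_{[0,R]}(u)/R$. Then
\[
\lim_{R\to\infty}\ \limsup_{x\to\infty}\big\|M(\log x;k_{t,R})-x^{it}\Pi_x(t)\xi\big\|=0 .
\]
\end{proposition}

\begin{proof}
Replacing $f(n)$ by $f(n)n^{-it}$, we may assume $t=0$. Write $k=k_{0,R}$ and $u=\log x$. For fixed $z$,
\[
M(u;k)=\sum_{P^+(m)\leq z}\frac1m\sum_{P^-(r)>z}\frac{f(r)f(m)\xi}r\,k(u-\log m-\log r).
\]
Delete $\log m$ from the argument of $k$. By Lemma \ref{riemann} and dominated convergence in $m$, the upper limit of the resulting error is at most
\[
V_z\sum_{P^+(m)\leq z}\frac{\|k(\cdot-\log m)-k\|_1}m\leq\frac{2V_z}R\sum_{P^+(m)\leq z}\frac{\log m}m\ll_z\frac1R .
\]
The new sum is $V_z^{-1}\sum_{P^-(r)>z}f(r)v_z\,k(u-\log r)/r$. If $f(r)v_z$ is replaced by $v_x$, it becomes $v_x+o(1)$, again by Lemma \ref{riemann}. To bound the cost of this replacement, cover $[x\e^{-R},x]$ by at most $2R$ intervals $]X/\e,X]$ with $X\asymp_Rx$. Since $v_X-v_x\to0$, each of them contributes at most $\e\vartheta_z/R+o(1)$. Therefore
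\[
\limsup_{x\to\infty}\|M(\log x;k)-v_x\|\leq2\e\vartheta_z+O_z(1/R),
\]
and we conclude by Lemma \ref{theta}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textit{Construction of the measure.}
Since $M(u;\psi)$ is bounded, Proposition \ref{banach} and polarisation show that, for $\psi,\chi\in\cC$, there is a number $B(\psi,\chi)$ such that
\begin{equation}\label{gram}
\lim_{U\to\infty}\frac1U\int_0^U\big|\langle M(u;\psi),M(u;\chi)\rangle-B(\psi,\chi)\big|\dd u=0 .
\end{equation}
The form $B$ is Hermitian and translation invariant, and $B(\psi,\psi)=L(\psi)^2\leq\|\psi\|_1^2$. It therefore extends continuously to $L^1(\R)$.

Let $\alpha_\varepsilon:=\one_{[0,\varepsilon]}/\varepsilon$. The function $s\mapsto B(\alpha_\varepsilon(\cdot+s),\alpha_\varepsilon)$ is continuous and positive definite. By Bochner's theorem it equals $\int\e^{its}\dd\mu_\varepsilon(t)$ for a positive measure $\mu_\varepsilon$ of mass at most $1$. Writing convolutions as integrals of translates, we deduce that
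\[
B(\psi*\alpha_\varepsilon,\psi*\alpha_\varepsilon)=\int_\R|\widehat\psi|^2\dd\mu_\varepsilon .
\]
Let $\varepsilon\to0$ along a sequence for which $\mu_\varepsilon$ converges vaguely, to $\mu$ say. As $\widehat\psi$ is continuous and vanishes at infinity, we get
\begin{equation}\label{Lmu}
L(\psi)^2=\int_\R|\widehat\psi|^2\dd\mu\qquad(\psi\in\cC).
\end{equation}

\step{Atoms and main terms.}
As $R\to\infty$, the transform $\widehat k_{t,R}$ tends boundedly to the indicator function of $\{t\}$. Thus $\mu(\{t\})=\lim_RL(k_{t,R})^2$, and (ii) follows from Propositions \ref{banach} and \ref{atom}.

Next put $\psi_R:=\psi-\sum_{t\in T}\widehat\psi(t)k_{t,R}$. By \eqref{Lmu}, $L(\psi_R)^2$ tends to the right side of \eqref{spectral}. By Proposition \ref{atom}, the vector on the left of \eqref{spectral} differs from $M(\log x;\psi_R)$ by a quantity whose upper limit in $x$ tends to $0$ as $R\to\infty$. Applying both formulas \eqref{limL} to $\psi_R$ and letting $R\to\infty$, we obtain (i).

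\step{Finite dimension.}
Suppose that the support of $\mu$ contains distinct points $t_1,\dots,t_k$. The linear forms $\psi\mapsto\widehat\psi(t_j)$ on $\cC$ are independent and the functions $\widehat\psi$ are continuous, so these functions span a subspace of $L^2(\mu)$ of dimension at least $k$. Hence there are $\psi_1,\dots,\psi_k\in\cC$ which are orthonormal for $B$. By \eqref{gram}, the Gram matrix of the vectors $M(u;\psi_j)$ is arbitrarily close to the identity for suitable $u$. Therefore $k\leq\dim\cH$, which is (iii).\qed

\section{Proofs of the corollaries}

We shall use repeatedly the following case of \eqref{spectral}:
\begin{equation}\label{zero}
\mu(\R\smallsetminus\{0\})=0\quad\Longrightarrow\quad\Big\|\frac1x\sum_{n\leq x}f(n)\xi-v_x\Big\|\to0 .
\end{equation}

\subsection{Matrices}

For $t\in T_f$, the vectors $\xi$ with $\Pi_x(t)\xi\to0$ form a proper subspace of $\CC^d$. If $T_f$ contained $d+1$ points, we could choose $\xi$ outside the corresponding subspaces, contradicting (ii) and (iii) of Theorem \ref{main}. So $|T_f|\leq d$. By the same two assertions, $\mu$ is supported in $T_f$ for every $\xi$. Corollary \ref{halasz} follows from \eqref{spectral} with $\psi=\psi_0$, taking first $T=T_f$ and then $T=\varnothing$.\qed

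\subsection{Finitely many operators}

Let $A_1,\dots,A_m$ be contractions of $\cH$. Call a \emph{path} a finite sequence $w_0,\dots,w_N$ in the unit ball with $w_j=w_{j-1}+\lambda_j(A_{i_j}-1)w_{j-1}$, where $0<\lambda_j\leq\frac12$. Its \emph{loss} is $\|w_0\|^2-\|w_N\|^2$, and the \emph{duration} of the index $i$ is $\sum_{i_j=i}\lambda_j$. The next lemma adapts an argument of Amemiya and Ando \cite{AA}.

\begin{lemma}\label{paths}
Along any sequence of paths whose losses tend to $0$, the vector $w_N-w_0$ tends weakly to $0$.
\end{lemma}

\begin{proof}
Since $\|w_j\|^2\leq\|w_{j-1}\|^2-\lambda_j(1-\lambda_j)\|(A_{i_j}-1)w_{j-1}\|^2$, the sum $\mathscr E:=\sum_j\lambda_j\|(A_{i_j}-1)w_{j-1}\|^2$ is at most twice the loss. We argue by induction on $m$, the case $m=0$ being trivial, and may pass freely to subsequences.

Suppose first that some fixed index has duration at most $2$ in each path. Delete the corresponding steps and recompute the path from $w_0$. The other steps being contractions, the endpoint moves by at most the total length of the deleted steps, which is $\leq\sqrt{2\mathscr E}$. The new losses tend to $0$, and the induction hypothesis applies.

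We may therefore assume that all durations exceed $2$, and that $w_0$ and $w_N$ tend weakly to $a$ and $b$. Fix $i$. The shortest initial segment in which $i$ has duration at least $1$ contains a point $w$ with $\|(A_i-1)w\|^2\leq\mathscr E$. By the first case, $w$ tends weakly to $a$, whence $A_ia=a$. Final segments give $A_ib=b$ in the same way. Thus $c:=b-a$ is fixed by every contraction $A_i$, and so by every $A_i^*$. It follows that $\langle w_j,c\rangle$ is constant along each path, whence $\|c\|^2=\langle b-a,c\rangle=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wirsing}]
Let $A_1,\dots,A_m$ be the values of $f(p)$. By \eqref{rec}, the path from $v_z$ with operators $f(p)$ and step sizes $1/p$ $(z<p\leq y)$ ends at $v_y+O(1/z)$. Its loss tends to $0$ as $y\geq z\to\infty$. By Lemma \ref{paths}, $v_y$ is weakly Cauchy, hence weakly convergent. In view of \eqref{zero}, it remains to show that the support of $\mu$ contains no point $t_0\neq0$.

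Assume the contrary. Put $s_2:=1/|t_0|$, $s_1:=s_2/(2m+1)$, and $\chi_s:=\psi_0+\psi_0(\cdot-s)$. By \eqref{Lmu}, $L(\chi_s)<2L(\psi_0)$ for $s_1\leq s\leq s_2$. The functions $s\mapsto L_y(\chi_s)$ are continuous and decrease to a continuous limit. By Dini's theorem there is $c>0$ such that, for all large $y$,
\begin{equation}\label{gain}
L_y(\chi_s)\leq2L_y(\psi_0)-c\qquad(s_1\leq s\leq s_2).
\end{equation}
Let $y':=y\e^{s_2}$, and cut $]y,y']$ into $2m+1$ intervals of ratio $\e^{s_1}$. In each of the $m+1$ intervals of odd rank, some value of $f$ is taken at $\gg y/\log y$ primes, and two of these values coincide. We thus find $\gg y/\log y$ disjoint pairs $p<q$ in $]y,y']$ with $f(p)=f(q)$ and $s:=\log(q/p)\in[s_1,s_2]$. In the expansion \eqref{conv} of $M_{y'}(u;\psi_0)$, such a pair contributes
\[
\frac{f(p)}q\,M_y(u-\log p;\chi_s)+\Big(\frac1p-\frac1q\Big)f(p)M_y(u-\log p;\psi_0).
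\]
Using \eqref{gain} for these terms and the triangle inequality for the others, we get $L_{y'}(\psi_0)\leq L_y(\psi_0)-c'/\log y$ with $c'>0$. Since $\sum1/\log y$ diverges along a geometric progression, this contradicts $L_y\geq0$.
\end{proof}

\subsection{Arbitrary groups}

To prove Corollary \ref{ruzsa}, take $\cH=\ell^2(X)$, let $f(n)$ be the permutation of coordinates induced by $g(n)$, and let $\xi$ be the indicator function of $a_0$. For $v\in c_0(X)$, let $v_1^*\geq v_2^*\geq\cdots$ be the moduli of its non-zero coordinates, followed by zeros if necessary. Then $\|v\|_{(k)}:=v_1^*+\dots+v_k^*$ is a complete norm on $c_0(X)$, for which each $f(n)$ is an isometry. We use the following remark twice.

\smallskip
$(*)$ \textit{Let $\lambda_k\to0$ and $\Lambda:=\{0\}\cup\{\lambda_k:k\geq1\}$. If a continuous real function on an interval stays within $\varepsilon$ of $\Lambda$, its oscillation is at most the measure of the $\varepsilon$-neighbourhood of $\Lambda$, which tends to $0$ with $\varepsilon$.}

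\step{The spectral measure.}
Let $\psi(u):=(\e^{-u}-\e^{-2u})\one_{u\geq0}$. As $\psi$ is continuous and $\psi,\psi'\in\cC$, the non-negative vector $M(u):=M(u;\psi)$ is bounded and Lipschitz in $\ell^1(X)$. Proposition \ref{banach}, applied to the norms $\|\cdot\|_{(k)}$, shows that each $M(u)_k^*$ tends in mean to a constant $\lambda_k$. Since $M(u)_k^*\ll1/k$, the Lipschitz function
\[
\beta(u):=\sup_k|M(u)_k^*-\lambda_k|
\]
tends to $0$ in mean, and hence so does $\sup_{0\leq s\leq1}\beta(u+s)$. Applying $(*)$ to each coordinate, we see that $\|M(u+s)-M(u)\|_\infty$ tends to $0$ in mean for $0\leq s\leq1$. The same holds in $\ell^2$, because $\|v\|_2^2\leq\|v\|_1\|v\|_\infty$. By \eqref{limL} and \eqref{Lmu},
\[
\int_\R|\widehat\psi(t)|^2|\e^{its}-1|^2\dd\mu(t)=0\qquad(0\leq s\leq1).
\]
As $\widehat\psi(t)=1/\{(1+it)(2+it)\}$ does not vanish, \eqref{zero} applies.

\step{Existence of the densities.}
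For each $k$, the norm $\|v_y\|_{(k)}$ is non-increasing in $y$. So $(v_y)_k^*$ converges, and it does so uniformly in $k$ because $(v_y)^*_k\leq1/k$. Moreover $\|v_p-v_{p-1}\|_\infty\to0$. Interpolating linearly and applying $(*)$, we see that $v_y$ converges uniformly on $X$. With \eqref{zero}, this proves (i).

\step{The dichotomy.}
Let now $X=G$ and $a_0=1$, so that $v_y\to\delta$ uniformly. Suppose $\delta\neq0$. Let $F$ be the finite set on which $\delta$ is maximal, and $K:=\{b\in G:bF=F\}$, a finite subgroup. There is $c>0$ such that, for large $y$, every value of $v_y$ on $F$ exceeds every value outside $F$ by at least $c$. Writing $v_y(F)$ for the mass of $F$, we deduce that $v_y(b^{-1}F)\leq v_y(F)-c\one_{b\notin K}$ for all $b\in G$. Hence, for large $p$,
\[
v_p(F)\leq v_{p-1}(F)-\frac c{2p}\one_{g(p)\notin K},
\]
and so $\sum_{g(p)\notin K}1/p<\infty$.

Conversely, assume that this series converges for some finite subgroup $K$. Consider the integers whose $z$-friable part is at most $Z$, and whose prime factors $p>z$ are all simple and satisfy $g(p)\in K$. Their lower density is arbitrarily close to $1$ for suitable $z$ and $Z$, and $g$ takes finitely many values on them. This proves (ii).

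Finally, \eqref{variance} with $(z,y)=(p-1,p)$ shows that $\sum_p\|f(p)v_{p-1}-v_p\|^2/p<\infty$. Under the hypothesis of (iii), these norms therefore tend to $0$ along a sequence of primes with $g(p)=b$, and (iii) follows.\qed

\subsection{Limit laws}

We prove Corollary \ref{ew}. The part played by compact subgroups is familiar from Csiszár's work \cite{Cs} on products of independent variables. Let $\lambda$ be the left regular representation of $G$ on $\cH=L^2(G)$, put $f=\lambda\circ g$, and fix a unit vector $\xi\geq0$.

For $v\neq0$ and $0<\varepsilon<\|v\|$, the sets $\{b:\|\lambda(b)v-v\|\leq\varepsilon\}$ are compact neighbourhoods of $1$, since the coefficients of $\lambda$ vanish at infinity. Their intersection is a compact subgroup, hence trivial. They therefore form a basis of neighbourhoods of $1$. Equip $G$ with a compatible right invariant metric. It is complete, so $g(N_y)$ converges in probability if and only if
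\begin{equation}\label{cauchy}
g(N_y/N_z)=g(N_y)g(N_z)^{-1}\to1\quad\text{in probability}\qquad(y\geq z\to\infty).
\end{equation}

Suppose that $g$ has a limit law $\nu$. Then $M(u;\psi_0)$ converges in norm to $v:=\int\lambda(b)\xi\dd\nu(b)\neq0$. Thus $L(\psi_0(\cdot+s)-\psi_0)=0$ for all $s$, and \eqref{Lmu} shows that $\mu$ is concentrated at $0$. By \eqref{zero}, $v_y\to v$. Now \eqref{first} gives $\EE\|f(N_y/N_z)v-v\|\to0$, which implies \eqref{cauchy}.

Conversely, assume \eqref{cauchy}. Let $n_z$ denote the $z$-friable part of $n$, and apply Theorem \ref{main} to $n\mapsto f(n/n_z)$. Given $0<\varepsilon<1$, the corresponding Euler product $\EE f(N_y/N_z)\xi$ lies within $\varepsilon$ of $\xi$ whenever $y\geq z\geq z_0(\varepsilon)$. By (ii) of the theorem, the spectral measure has mass at most $2\varepsilon$ outside $0$. So \eqref{spectral} with $T=\{0\}$ gives
\[
\limsup_{x\to\infty}\frac1x\sum_{n\leq x}\|f(n/n_z)\xi-\xi\|^2
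\leq2\limsup_{x\to\infty}\Big\|\frac1x\sum_{n\leq x}f(n/n_z)\xi-\xi\Big\|\leq2\varepsilon+2\sqrt{2\varepsilon}.
\]
Hence, for each $\eta>0$, the upper density of the integers for which $g(n)=g(n/n_z)g(n_z)$ is at distance more than $\eta$ from $g(n_z)$ tends to $0$ as $z\to\infty$. For fixed $z$, the limit law of $g(n_z)$ is the law of $g(N_z)$. It follows that $g$ has as limit law that of $\lim g(N_z)$.\qed

\section{Proof of Theorem \ref{effective}}

Implied constants depend only on $\kappa$, and $s=\sigma+it$. By the maximum principle, $\|D(s)\|\leq H|s|$ for $\sigma\geq1+1/\log x$. Taking $s$ real and large shows that $H\gg1$. Thus
\[
W:=(\log x)^\kappa\Delta\log(\e/\Delta)\gg1,
\]
and we may assume $x$ large. Put
\[
U_j:=2^{-j}\log x,\quad y_j:=\e^{U_j},\quad \sigma_j:=1-2/U_j,\quad \sigma_j':=1-1/U_j,\quad \eta_j:=U_j^{-2\kappa-1}.
\]
Let $J$ be the largest index with $U_J\geq8\kappa$. Let $D_j(s)$ be the subseries of $D(s)$ over $y_j$-friable $n$, and $S_j(u)$ the sum of $f(n)\xi$ over $y_j$-friable $n\leq\e^u$. For $0\leq j<J$, put $\cR_j:=\cR(y_{j+1},y_j)\smallsetminus\{1\}$ and $R_j(s):=\sum_{r\in\cR_j}f(r)r^{-s}$, so that
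\begin{equation}\label{tele}
D_j-D_{j+1}=R_jD_{j+1}.
\end{equation}
Mertens' estimates give
\begin{equation}\label{trivial}
\sum_{P^+(n)\leq y_j}\frac{\kappa^{\omega(n)}}{n^{\sigma_j}}\ll U_j^\kappa,\qquad
\sum_{r\in\cR_j}\frac{\kappa^{\omega(r)}}{r^{\sigma_j}}\ll1 .
\end{equation}
Writing $r=pr'$ with $y_{j+1}<p\leq y_j$, and summing first over $p$ by the Brun--Titchmarsh inequality, we also have
\begin{equation}\label{local}
\sum_{\substack{r\in\cR_j\\ v\leq\log r\leq v+\eta_j}}\frac{\kappa^{\omega(r)}}{r^{\sigma_j}}\ll\frac{\eta_j}{U_j}\qquad(v\in\R).
\end{equation}

\step{Truncated products.}
Non-commutative Euler products on two different lines cannot be compared factor by factor, so we interpolate instead. Let $B_j:=\sup_{\sigma=\sigma_j}\|D_j(s)/s\|$. On the line $\sigma=1+1/U_j$, the Euler factor at $p>y_{j+1}$ lies within $\kappa/(p^\sigma-1)\leq\frac12$ of the identity, and $\sum_{p>y_{j+1}}p^{-\sigma}\ll1$. The product of these factors thus has an inverse of norm $\ll1$, whence $\|D_{j+1}(s)/s\|\ll H$ on this line. The three lines theorem in the strip $1-4/U_j\leq\sigma\leq1+1/U_j$ yields
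\[
\|D_{j+1}(s)/s\|\ll B_{j+1}^{3/5}H^{2/5}\qquad(\sigma=\sigma_j).
\]
By \eqref{tele} and \eqref{trivial}, it follows that $B_j/H\leq C(B_{j+1}/H)^{3/5}$ with $C\ll1$. As $B_J\ll1\ll H$, descending induction gives $B_j/H\leq\max(C^{5/2},B_J/H)\ll1$. Therefore
\begin{equation}\label{sup}
\|D_{j+1}(s)\|\ll H|s|\qquad(\sigma=\sigma_j,\ 0\leq j<J).
\end{equation}

\step{A bound on average.}
Gallagher's lemma \cite{Ga} states that, for $\sum|b_r|<\infty$ and $\eta>0$,
\[
\int_{|t|\leq1/\eta}\Big|\sum_rb_rr^{-it}\Big|^2\dd t\ll\frac1{\eta^2}\int_\R\Big|\sum_{v<\log r\leq v+\eta}b_r\Big|^2\dd v .
\]
Apply it to each entry of $R_j$, and use $\|A\|^2\leq\sum_{k,l}|A_{kl}|^2\leq d\|A\|^2$. With \eqref{trivial} and \eqref{local}, we get
\[
\int_{|t|\leq1/\eta_j}\|R_j(\sigma_j+it)\|^2\dd t\ll\frac d{\eta_j^2}\cdot\frac{\eta_j}{U_j}\cdot\eta_j=\frac d{U_j}.
\]
We now use Plancherel's formula, with \eqref{sup} for $|t|\leq1/\eta_j$ and \eqref{trivial} for $|t|>1/\eta_j$:
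\[
\int_0^\infty\|S_j(u)-S_{j+1}(u)\|^2\e^{-2\sigma_ju}\dd u
=\frac1{2\pi}\int_{\sigma=\sigma_j}\frac{\|R_j(s)D_{j+1}(s)\|^2}{|s|^2}\dd t
\ll\frac{dH^2}{U_j}+\eta_jU_j^{2\kappa}\ll\frac{dH^2}{U_j}.
\]
By the Cauchy--Schwarz inequality, or else trivially by \eqref{trivial},
\[
\int_0^\infty\|S_j(u)-S_{j+1}(u)\|\e^{-\sigma_j'u}\dd u\ll\min\big(\sqrt d\,H,U_j^\kappa\big)\leq(\log x)^\kappa\min(\Delta,2^{-j}).
\]
Since $\sigma_j'$ decreases with $j$ and the integral for $S_J$ is $\ll1$, summation gives
\begin{equation}\label{L1}
\int_0^\infty\|S_j(u)\|\e^{-\sigma_j'u}\dd u\ll W\qquad(0\leq j\leq J).
\end{equation}

\step{The pointwise bound.}
Fix $j<J$ and write $\eta=\eta_j$. For $u\leq w\leq u+\eta$, we have
\[
\|S_{j+1}(u)\|\leq\Phi(w):=\|S_{j+1}(w)\|+\sum_{\substack{P^+(m)\leq y_{j+1}\\ w-\eta\leq\log m\leq w}}\kappa^{\omega(m)},
\]
and $\int\Phi(w)\e^{-\sigma'_jw}\dd w\ll W+\eta U_j^\kappa\ll W$ by \eqref{L1} and \eqref{trivial}. Hence, by \eqref{tele} and \eqref{local},
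\begin{align*}
\|S_j(U_0)-S_{j+1}(U_0)\|&\leq\sum_{r\in\cR_j}\kappa^{\omega(r)}\|S_{j+1}(U_0-\log r)\|
\leq\frac1\eta\int_\R\Phi(w)\sum_{\substack{r\in\cR_j\\ 0\leq w-U_0+\log r\leq\eta}}\kappa^{\omega(r)}\dd w\\
&\ll\frac{x^{\sigma'_j}W}{U_j}=\frac{xW}{\log x}\,2^j\e^{-2^j}.
\end{align*}
Summing over $j<J$ and noting that $\|S_J(U_0)\|\ll x^{3/4}$, we obtain \eqref{eff}.\qed

\section{Proof of Theorem \ref{conc}}

We shall cut the factorisation into blocks, which become independent once their approximate sizes are fixed. The first lemma is a group version of the Kolmogorov--Rogozin inequality; see \cite{JS} for optimal results of this type. We give a short proof by Nash's method.

\begin{lemma}\label{KR}
Let $X_1,\dots,X_k$ be independent discrete random variables in a torsion-free group $G$. Put $Y_i:=1-\max_a\PP(X_i=a)$ and $Y:=\sum_iY_i$. Then
\[
\max_a\PP(X_k\cdots X_1=a)\ll(1+Y)^{-1/2}.
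\]
\end{lemma}

\begin{proof}
Let $\pi$ be a discrete probability on $G$, and let $b\pi$ be its left translate by $b\neq1$. Norms are taken in $\ell^2(G)$. The points $b^ja$ being distinct, we have
\[
\pi(a)^2=\sum_{j\geq0}\big\{\pi(b^ja)^2-\pi(b^{j+1}a)^2\big\}\leq2\|\pi\|\,\|b\pi-\pi\| .
\]
As $\|\pi\|^2\leq\max\pi$, this gives $\|b\pi-\pi\|\geq\frac12\|\pi\|^3$. Let $\pi_i$ be the law of $X_i\cdots X_1$, and $X_i'$ an independent copy of $X_i$. Since $\PP(X_i\neq X_i')\geq Y_i$,
\[
\|\pi_i\|^2=\|\pi_{i-1}\|^2-\tfrac12\EE\|X_i\pi_{i-1}-X_i'\pi_{i-1}\|^2\leq\|\pi_{i-1}\|^2-\tfrac18Y_i\|\pi_{i-1}\|^6 .
\]
Thus $\|\pi_i\|^{-4}\geq\|\pi_{i-1}\|^{-4}+\frac14Y_i$, and $\|\pi_k\|\leq(1+Y/4)^{-1/4}$. Now cut the product into two consecutive parts, each with $\sum Y_i\geq Y/2-1$. Apply the last bound to both, and conclude by the Cauchy--Schwarz inequality.
\end{proof}

Let $U$ be a power of $2$ exceeding a suitable absolute constant. Put $y:=\e^U$ and $s(m)=s_U(m):=\lfloor U\log m\rfloor$. The second lemma says that $g$ can be predicted from the size of its argument only when it is nearly trivial. Its proof uses the self-correction idea of Blum, Luby and Rubinfeld \cite{BLR}.

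\begin{lemma}\label{blr}
Let $N:=N_{y^8}/N_y$. For every map $h:\mathbb Z\to G$, we have
\[
\varepsilon:=\PP\big(g(N)\neq h(s(N))\big)\gg\sum_{y<p\leq y^2,\ g(p)\neq1}\frac1p .
\]
\end{lemma}

\begin{proof}
The sum being bounded, we may assume $\varepsilon$ smaller than any given absolute constant. Call $m\in\cR(y,y^8)$ \emph{bad} if $g(m)\neq h(s(m))$. Then $\sum_{m\text{ bad}}1/m\ll\varepsilon$.

Put $S:=U^2$. For each integer $s\in[S,8S[$, choose at random primes $p_s$ and $p_s'$ with
\[
s\leq U\log p_s<s+\tfrac12\leq U\log p_s'<s+1,
\]
independently and with probabilities proportional to $1/p$. By the prime number theorem, these probabilities are $\asymp S/p$. Taking expectations, we may fix a choice for which $O(\varepsilon S)$ of these primes are bad, and $O(\varepsilon S^2)$ of the products $p_sp_{s'}$, $p'_sp'_{s'}$ $(s<s')$ are bad. The function $s(\cdot)$ takes the values $s+s'$ and $s+s'+1$ at these two products. Hence, for all but $O(\varepsilon S^2)$ pairs $S\leq s<s'<8S$,
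\begin{equation}\label{hom}
h(s')h(s)=h(s+s')=h(s+s'+1).
\end{equation}

Fix an integer $t\in[0,2S]$. Applying \eqref{hom} to $(s+t,s')$ and $(s,s'+t)$, we get $h(s')h(s+t)=h(s'+t)h(s)$ for all but $O(\varepsilon S^2)$ pairs in $[S,3S[\,\times[5S,6S[$. Selecting a suitable $s'$, we find $b_t\in G$ such that
\begin{equation}\label{shift}
h(s+t)=b_th(s)\quad\text{for all but $O(\varepsilon S)$ integers }s\in[S,3S[ .
\end{equation}
As $\varepsilon$ is small, for each $t<2S$ there is an $s$ with
\[
b_{t+1}h(s)=h(s+1+t)=b_th(s+1)=b_tb_1h(s),
\]
so that $b_{t+1}=b_tb_1$. Moreover \eqref{hom} gives $h(s')h(s+1)=h(s')h(s)$ for most pairs, whence $b_1=1$. Thus $b_t=1$ for all $t\leq2S$.

By \eqref{hom}, and by \eqref{shift} with $t=s$, we now have $h(s')h(s)=h(s'+s)=h(s')$ for all but $O(\varepsilon S^2)$ pairs in $[S,2S[\,\times[2S,3S[$. So $h(s)=1$ for all but $O(\varepsilon S)$ integers $s\in[S,2S[$. A prime $p\in\,]y,y^2]$ with $g(p)\neq1$ is either bad or satisfies $h(s(p))\neq1$, and both kinds contribute $\ll\varepsilon$.
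\end{proof}

\noindent\textit{Completion of the proof.}
Let $E$ be the sum over primes in \eqref{concbound}. We may assume $E$ large, and we put $w:=x^{1/E}$. The primes exceeding $w^{1/8}$ contribute at most $\log E+O(1)$ to $E$. Consider the numbers $U=2^j$ allowed in Lemma \ref{blr} for which $\e^{8U}\leq w$. Restricting $j$ to a suitable class modulo $3$, we obtain a set $\mathscr U$ such that the blocks $]\e^U,\e^{8U}]$ $(U\in\mathscr U)$ are disjoint and
\begin{equation}\label{blocks}
\sum_{U\in\mathscr U}\ \sum_{\substack{\e^U<p\leq\e^{2U}\\ g(p)\neq1}}\frac1p\geq\frac E4,\qquad\sum_{U\in\mathscr U}\frac1U\leq1 .
\end{equation}
Let $n^{(U)}$ be the largest divisor of $n$ composed of primes of the block $U$, and put
\[
Y_U(n):=1-\max_{a\in G}\PP\Big(g\big(N_w^{(U)}\big)=a\ \Big|\ s_U\big(N_w^{(U)}\big)=s_U\big(n^{(U)}\big)\Big),\qquad
Y(n):=\sum_{U\in\mathscr U}Y_U(n).
\]

Declare two integers equivalent if they have the same part outside the blocks and the same values $s_U(n^{(U)})$. By \eqref{blocks}, the ratio of two equivalent integers is at most $\e$. Equip a class with the probability proportional to $1/n$, which is within a factor $\e$ of the uniform one. The $n^{(U)}$ are then independent, with the conditional laws appearing in the definition of $Y_U$. Also, $g(n)$ is an ordered product of the $g(n^{(U)})$ and of constants. Applying Lemma \ref{KR} to each class meeting $[1,x]$, we obtain
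\begin{equation}\label{classes}
\sum_{n\leq x,\ g(n)=a}1\ll\sum_{n\leq\e x}\frac1{\sqrt{1+Y(n)}}.
\end{equation}

Now $Y(n)$ depends only on the $w$-friable part $m$ of $n$. Since $\sum_{n\leq\e x}\log m\ll x\log w$, the integers with $m>\sqrt x$ number $\ll x/E$. By the sieve, each $m\leq\sqrt x$ arises from $\ll xV_w/m=x\,\PP(N_w=m)$ integers. The right side of \eqref{classes} is therefore
\[
\ll\frac xE+x\,\EE\Big(\frac1{\sqrt{1+Y(N_w)}}\Big).
\]
Apply Lemma \ref{blr} in each block, taking for $h$ the most probable conditional value. With \eqref{blocks}, this gives $\EE Y(N_w)\gg E$. The variables $Y_U(N_w)$ are independent and lie in $[0,1]$, so Chebyshev's inequality shows that $Y(N_w)\gg E$ outside an event of probability $\ll1/E$. The bound \eqref{concbound} follows.\qed

\end{document}
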